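\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\xxi}{{\boldsymbol\xi}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\zzeta}{{\boldsymbol\zeta}}
\newcommand{\dd}{{\mathrm d}}
\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The memory threshold for mixing in dynamical systems driven by stationary noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
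\maketitle

\begin{abstract}
We consider dissipative, linearly controllable systems driven by a bounded stationary noise. Let $a_1\ge a_2\ge\cdots$ bound the influence of the values taken $1,2,\dots$ steps ago on the conditional law of the next value, in the total variation distance ($p=1$) or in the Hellinger distance ($p=2$). We prove that all such systems are mixing if and only if $\liminf_n(\log n)^{-1}\sum_{l\le n}a_l^p<\infty$. The noise itself need not be mixing. If its recurrence to zero is uniform in the past, then $a_l=O(l^{-\alpha})$ gives the rate $k^{-\alpha}$ for every $\alpha>1/p$. Kuksin and Shirikyan proved mixing for exponentially decaying $a_l$, and the range $\alpha>2$, $p=1$, has since been announced. Our proof uses a coupling that starts at a random time and follows the geometric mean of two conditional laws.
\end{abstract}

\tableofcontents

\section{Introduction}

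Let $H$ be a separable Hilbert space and $E$ a separable Banach space. We study the system
\begin{equation}\label{sys}
u_k=S(u_{k-1},\eta_k),\quad k\ge1,\qquad u_0=v.
\end{equation}
Throughout, $\{\eta_k\}_{k\in\Z}$ is a stationary process with values in a compact set $\KK\subset E$, the map $S:H\times E\to H$ is $C^1$, and $X\subset H$ is a compact set with $S(X\times\KK)\subset X$. Time-one maps of many dissipative ODEs and PDEs with a bounded random force have this form. The system is called \emph{mixing} if there is a probability measure $\mu$ on $X$ such that
\begin{equation}\label{mix}
\sup_{v\in X}\|\DD(u_k(v))-\mu\|_L^*\to0\quad\text{as }k\to\infty,
\end{equation}
where $\|\cdot\|_L^*$ is the dual-Lipschitz norm. By conditioning, the same bound then holds for a random $v\in X$ independent of $\{\eta_k\}_{k\ge1}$.

For independent $\eta_k$ this problem has a large literature; see \cite{KS12,KNS20}. For noises with memory, criteria for uniqueness of a stationary solution were given by Hairer and Ohashi \cite{HO07,Hai09}, and rates for Gaussian noises by Varvenne \cite{Var}. Kuksin and Shirikyan \cite{KS25} proved \eqref{mix}, with an exponential rate, for dissipative and linearly controllable systems. They assume that the influence of $\eta_{k-l}$ on the conditional law of $\eta_k$ decays exponentially in $l$. Convergence in total variation for $\dim H<\infty$ and non-stationary noises were treated under the same decay in \cite{KS26,GK26}. Item~7 of the remark after the Main Theorem of \cite{KS25} asks for the minimal decay that still gives mixing. The best answer known to us is announced in \cite{Kuk26} and attributed to the preprint \cite{KS27}: decay of order $l^{-\alpha}$ with $\alpha>2$ gives algebraic mixing.

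We show that decay of order $l^{-1}$ is enough, and that the order $l^{-1/2}$ is enough in the Hellinger distance. For the class of systems described below we find the exact threshold. The hypotheses in this introduction are simplified; their general form is in Section~\ref{s-model}.

\subsubsection*{Assumptions on the process $\{\eta_k\}$}

Let $\eeta_k=(\dots,\eta_{k-1},\eta_k)\in\KK^{\Z_-}$ and $\sigma=\DD(\eeta_0)$, and let $Q(\xxi;\cdot)$ be a version of the conditional law of $\eta_1$ given $\eeta_0=\xxi$. We fix a Borel set $\EE\subset\KK^{\Z_-}$ with $\sigma(\EE)=1$ such that, for every $\xxi\in\EE$, the concatenation $(\xxi,y)$ lies in $\EE$ for $Q(\xxi;\cdot)$-almost every $y$. For probability measures with densities $\varrho,\varrho'$ with respect to a common measure, put
$$
d_p(\nu,\nu')=\bigl\|\varrho^{1/p}-\varrho'^{\,1/p}\bigr\|_{L^p},\qquad p\in\{1,2\}.
$$
Thus $d_1$ is the total variation distance, $d_2$ is the Hellinger distance, and $d_2^2\le d_1\le2d_2$. We fix $p\in\{1,2\}$ and numbers $a_1\ge a_2\ge\dots\ge0$.

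\begin{description}
\item[(M) Memory.] If $\xxi,\xxi'\in\EE$ differ in finitely many coordinates, then
$$
d_p\bigl(Q(\xxi;\cdot),Q(\xxi';\cdot)\bigr)\le\sum_{l\ge1}a_l\|\xi_{1-l}-\xi'_{1-l}\|.
$$
\end{description}
Let $E_0$ be the vector space of those $h\in E$ for which there is $C_h$ with
$$
d_1\bigl(Q(\xxi;\cdot),Q(\xxi;\cdot+th)\bigr)\le C_h|t|\quad\text{for all }\xxi\in\EE,\ t\in\R.
$$
\begin{description}
\item[(R) Regularity.] The space $E_0$ is dense in $E$.
\item[(Z) Recurrence to zero.] For all $n\ge1$ and $\delta>0$, almost surely there is $s\ge0$ such that $\|\eta_{s+1}\|,\dots,\|\eta_{s+n}\|<\delta$.
\end{description}
An ergodic process satisfies (Z) as soon as these events have positive probability. For the rates we need the stronger condition used in \cite{KS25}.
\begin{description}
\item[(UZ) Uniform recurrence to zero.] For all $n\ge1$ and $\delta>0$ there is $s\ge0$ such that the probability of $\{\|\eta_{s+1}\|,\dots,\|\eta_{s+n}\|<\delta\}$, computed from $Q$ with the past $\xxi$, has a positive lower bound over $\xxi\in\EE$.
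\end{description}

\subsubsection*{Assumptions on the mapping $S$}

\begin{description}
\item[(S1)] The trajectories of \eqref{sys} with $\eta_k\equiv0$ tend to zero uniformly in $v\in X$.
\item[(S2)] For $(u,y)\in X\times\KK$, the operator $D_uS(u,y)$ is compact and $D_yS(u,y)$ has dense range.
\end{description}
Both follow from the hypotheses with the same names in \cite{KS25}.

\subsubsection*{The main result}

Consider the condition
\begin{equation}\label{crit}
\liminf_{n\to\infty}\frac1{\log n}\sum_{l=1}^na_l^p<\infty.
\end{equation}

\begin{mt}
\begin{enumerate}
\item[\rm(i)] If \eqref{crit} holds, then every system satisfying {\rm(M), (R), (Z), (S1), (S2)} is mixing.
\item[\rm(ii)] If \eqref{crit} fails, then some system satisfying these five hypotheses is not mixing. One can take $\dim H=2$, $\dim E=4$, a $C^\infty$ map $S$, and a noise that has Lipschitz conditional densities and is mixing in the sense of ergodic theory.
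\item[\rm(iii)] Under {\rm(M), (R), (UZ), (S1), (S2)}, the left-hand side of \eqref{mix} is
$$
\begin{array}{ll}
O(e^{-\gamma k})\text{ for some }\gamma>0,&\text{if }a_l=O(e^{-\beta l}),\ \beta>0;\\[2pt]
O(k^{-\alpha}),&\text{if }a_l=O(l^{-\alpha}),\ \alpha>1/p;\\[2pt]
O(k^{-\varkappa})\text{ for every }\varkappa<1/p,&\text{if }a_l=O(l^{-1/p}).
\end{array}
$$
\end{enumerate}
\end{mt}

In case (i) we also show that there is a unique stationary solution, and that it is ergodic, weakly mixing or mixing exactly when the noise is.

\begin{remark}
\begin{enumerate}
\item For $p=1$, condition \eqref{crit} holds for every summable sequence. So the exponential weights in the metric on the space of pasts used in \cite{KS25} may be replaced by any non-increasing summable weights. The condition also allows $a_l=C/l$ with any $C$, and excludes $a_l=(\log\log l)/l$.

\item The hypotheses do not make the noise mixing, or even ergodic. Suppose a coin is tossed once to choose between two i.i.d.\ sequences, each satisfying (R) and (Z). Let $\EE$ consist of the pasts whose empirical measures converge to one of the two laws. Then (M) holds with $a_l\equiv0$, and the convergence \eqref{mix} is exponential.

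\item We need neither a second derivative of $S$ nor, for (i) and (iii), Lipschitz densities. For instance, uniform distributions on boxes satisfy (R).

\item Similar conditions occur in the uniqueness problem for $g$-measures; see \cite{Ber87,JO03,JOP12,BCJO}, and \cite{BHS18} for counterexamples. In particular, \cite{BCJO} proves uniqueness when the variations of $\log g$ are at most $cn^{-1/2}$ with $c<2$. Our problem is different. Hypothesis (M) concerns single coordinates, there is no restriction on the constant, and we do not claim that $Q$ determines the law of the noise.

\item The example in (ii) satisfies (Z) but not (UZ). We do not know whether \eqref{crit} is still necessary under (UZ), or whether the exponents in (iii) are optimal. We have not seen \cite{KS27}; by its title it also treats systems with several equilibria, which (S1) excludes.
\end{enumerate}
\end{remark}

\subsubsection*{About the proof}

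The proof in \cite{KS25} couples two copies of the Markov chain $(u_k,\eeta_k)$, so it has to couple two different pasts. We only compare trajectories that have the \emph{same} past, and then use stationarity. The two trajectories are driven by one noise until they are $\e$-close. After that a geometrically decaying control keeps them together, as in \cite{Shi15,KNS20,KS25}.

The noise remembers this control. Up to time $n$, the squared Hellinger distance that it causes is bounded by a multiple of $\e(1+\sum_{l\le n}a_l^p)$, which may tend to infinity. We overcome this in two steps. We replace the two competing conditional laws by their normalised geometric mean, and we start the control in a time window chosen at random. Under \eqref{crit}, the densities of the laws attached to different windows are only logarithmically correlated. Their average is therefore close to~$1$ in $L^2$.

Couplings with modified marginals are used in \cite{HMS11,KuS18}. Hellinger estimates and block couplings for chains with memory come from \cite{JO03,JOP12,BCJO}. The second moment computation is the one familiar from multiplicative chaos \cite{Kah85}.

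\subsubsection*{Applications}

Section~\ref{s-appl} describes a class of noises with $a_l=O(l^{-1/2})$ for which the 2d Navier--Stokes system is mixing.

\subsection*{Notation}

We write $\DD(\cdot)$ for a law and $\Psi_*\nu$ for the image of a measure. The norm $\|\nu-\nu'\|_L^*$ is the supremum of $|\int f\,\dd(\nu-\nu')|$ over $f$ with $|f|\le1$ and $\operatorname{Lip}f\le1$. For a sequence $y=(y_1,y_2,\dots)$ we put $y_{<t}=(y_1,\dots,y_{t-1})$, and $u_t(v;y)$ is the trajectory driven by $y$. Constants $C$ may depend on the system and the noise, but not on times, pasts, initial states, test functions or $\e$.

\section{A coupling for trajectories with a common past}

\subsection{Description of the model}\label{s-model}

For $\xxi\in\EE$, let $\IP_\xxi$ be the law of the sequence $\eta_1,\eta_2,\dots$ generated by $Q$ from the past $\eeta_0=\xxi$. Under $\IP_\xxi$, the pair $(u_t,\eeta_t)$ is a Markov chain in $X\times\EE$. Averaging $\IP_\xxi$ over $\sigma$ gives the original noise. We replace (R) and (S2) by one weaker hypothesis.
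\begin{description}
\item[(LS) Linear stabilisability.] For each $(u,y)\in X\times\KK$ there is a bounded finite-rank operator $B:H\to E$ with range in $E_0$ such that
$$
\|D_uS(u,y)+D_yS(u,y)B\|<1.
$$
\end{description}
To replace (S1) and the recurrence conditions, put
$$
\pi_L(\e,\xxi)=\sup_{v,v'\in X}\IP_\xxi\bigl\{\|u_t(v)-u_t(v')\|>\e\text{ for }0\le t\le L\bigr\},
$$
where both trajectories are driven by the same noise. The probability is lower semicontinuous in $(v,v')$, so $\pi_L$ is Borel in $\xxi$.
\begin{description}
\item[(A) Approach.] For every $\e>0$, $\int\pi_L(\e,\xxi)\,\sigma(\dd\xxi)\to0$ as $L\to\infty$.
\item[(UA) Uniform approach.] For every $\e>0$, $\sup_{\xxi\in\EE}\pi_L(\e,\xxi)\to0$ as $L\to\infty$.
\end{description}

\subsection{Formulation of the coupling result}

\begin{proposition}\label{p-coupling}
Assume {\rm(M)}, {\rm(LS)} and \eqref{crit}. There are $C,\e_0>0$, $q\in(0,1)$ and an infinite set $\NN\subset\N$, equal to $\N$ if $a_l=O(l^{-1/p})$, with the following property. Let $0<\e\le\e_0$ and $L\ge1$, let $n\in\NN$ be larger than some $n_0(\e,L)$, and put $N=\lfloor n/(4L)\rfloor$. For any $\xxi\in\EE$ and $v,v'\in X$ there are random vectors $y,y'\in\KK^n$ such that:
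\begin{enumerate}
\item[\rm(a)] their laws are absolutely continuous with respect to the law $P$ of $(\eta_1,\dots,\eta_n)$ under $\IP_\xxi$, and lie within $d_1$-distance $C\sqrt\e$ of $P$;
\item[\rm(b)] outside an event of probability at most
$$
\bar\pi(\xxi)=\frac1N\sum_{j=0}^{N-1}\E_\xxi\,\pi_L(\e,\eeta_{2jL}),
$$
there is $\tau\le n/2$ such that $y_t=y_t'$ for $t\le\tau$ and, for $\tau<t\le n$,
\begin{equation}\label{close}
\|u_t(v;y)-u_t(v';y')\|\le\e q^{t-\tau},\qquad\|y_t-y_t'\|\le C\e q^{t-\tau}.
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{p-coupling}}

We use two lemmas, proved in Section~\ref{s-lemmas}.

\begin{lemma}\label{l-control}
Under {\rm(LS)} there are $\delta,C>0$ and $q\in(0,1)$ such that, for $w,w'\in X$ with $d:=\|w-w'\|\le\delta$, there is a homeomorphism $\Psi=\Psi_{w,w'}$ of $E$ satisfying
\begin{gather*}
\|\Psi(y)-y\|\le Cd,\qquad\|S(w,y)-S(w',\Psi(y))\|\le qd\qquad(y\in\KK),\\
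d_1\bigl(\Psi_*Q(\xxi;\cdot),Q(\xxi;\cdot)\bigr)\le Cd\qquad(\xxi\in\EE).
\end{gather*}
Both $\Psi_{w,w'}(y)$ and $\Psi_{w,w'}^{-1}(y)$ are continuous in $(w,w',y)$.
\end{lemma}

With this $q$, define a non-increasing sequence and its correlations by
$$
\lambda_l=\bigl(a_{\lceil l/2\rceil}^p+q^{l/2}\bigr)^{1/2}\quad(l\ge1),\qquad\Gamma_n(m)=\sum_{l=1}^n\lambda_l\lambda_{l+m}.
$$
We set $\lambda_l=0$ for $-\infty\le l\le0$. Note that $\Gamma_n(m)$ is non-increasing in $m\ge0$.

\begin{lemma}\label{l-log}
Under \eqref{crit} there is an infinite set $\NN\subset\N$, equal to $\N$ if $a_l=O(l^{-1/p})$, such that
$$
\Gamma_n(m)\le C\log\frac{4n}{\max(m,1)}\quad\text{for }n\in\NN,\ 0\le m\le n.
$$
\end{lemma}

\emph{Step 1: The pair attached to one window.} For $0\le j<N$ and $y\in\KK^n$, let $\tau_j(y)$ be the first $t\in[2jL,(2j+1)L]$ with $\|u_t(v;y)-u_t(v';y)\|\le\e$, and let $\tau_j=\infty$ if there is none. These are stopping times. When finite, they satisfy
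\begin{equation}\label{spacing}
\tau_j\le n/2,\qquad|\tau_i-\tau_j|\ge|i-j|L.
\end{equation}

Fix $j$ and construct $(y_t,y_t')$ successively. For $t\le\tau_j$, let $y_t=y_t'$ have the law $Q((\xxi,y_{<t});\cdot)$. For $t=\tau_j+l$ with $l\ge1$, put
$$
\nu=Q((\xxi,y_{<t});\cdot),\qquad\nu'=Q((\xxi,y'_{<t});\cdot),\qquad\tilde\nu=(\Psi^{-1})_*\nu',
$$
where $\Psi=\Psi_{w,w'}$ with $w=u_{t-1}(v;y)$ and $w'=u_{t-1}(v';y')$. Let $\sqrt{\nu\tilde\nu}$ be the measure whose density is the geometric mean of the densities of $\nu$ and $\tilde\nu$. Its mass is $Z=1-\frac12d_2(\nu,\tilde\nu)^2$. We draw $y_t$ from $Z^{-1}\sqrt{\nu\tilde\nu}$ and set $y_t'=\Psi(y_t)$.

We check by induction that this makes sense. Suppose that both pasts have stayed in $\EE$ up to time $t-1$. Then Lemma~\ref{l-control} gives \eqref{close} up to that time, with $\tau=\tau_j$. By (M), for $\e\le1$,
$$
d_2(\nu,\nu')^2\le d_p(\nu,\nu')^p\le\Bigl(C\e\sum_{i=1}^{l-1}a_{l-i}q^i\Bigr)^p\le C\e\lambda_l^2,
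$$
where we split the sum at $i=l/2$. Moreover, $d_2(\nu',\tilde\nu)^2\le d_1(\Psi_*\nu',\nu')\le C\e q^l$. Hence, if $\e_0$ is small,
\begin{equation}\label{Z}
Z\ge\tfrac12,\qquad Z^{-2}-1\le3\,d_2(\nu,\tilde\nu)^2\le C\e\lambda_l^2.
\end{equation}
The conditional laws of $y_t$ and $y_t'$ are $Z^{-1}\sqrt{\nu\tilde\nu}$ and $Z^{-1}\sqrt{(\Psi_*\nu)\nu'}$. They are absolutely continuous with respect to $\nu$ and $\nu'$, respectively. So both pasts stay in $\EE$ almost surely, and the induction continues.

Up to time $\tau_j$ the sequence $y$ evolves according to $P$. By the Markov property at time $2jL$, the probability that $\tau_j=\infty$ is at most $\E_\xxi\pi_L(\e,\eeta_{2jL})$. We now choose $j$ uniformly in $\{0,\dots,N-1\}$ and then run the construction. The resulting pair satisfies (b).

\smallskip
\emph{Step 2: Correlations of the densities.} For a fixed $j$, the vector $y'_{<t}$ is a function of $y_{<t}$. So the law of $y$ has a density $W_j=\prod_{t\le n}w_{j,t}$ with respect to $P$, where $w_{j,t}$ is a Borel function of $y_1,\dots,y_t$. It equals $1$ for $t\le\tau_j$, and it is the density of $Z^{-1}\sqrt{\nu\tilde\nu}$ with respect to $\nu$ for $t>\tau_j$. Once one of the two pasts has left $\EE$, we put $w_{j,t}=1$; this does not change the law just described.

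Let $\E_{t-1}$ be the conditional expectation under $P$ given $y_{<t}$. Then $\E_{t-1}w_{j,t}=1$. When the factor is non-trivial, $\E_{t-1}w_{j,t}^2\le Z^{-2}$. By \eqref{Z}, the conditional variance of $w_{j,t}$ is always at most $C\e\lambda_{t-\tau_j}^2$. The Cauchy--Schwarz inequality gives
$$
\E_{t-1}(w_{i,t}w_{j,t})\le\exp\bigl(C\e\lambda_{t-\tau_i}\lambda_{t-\tau_j}\bigr).
$$
The right-hand side depends only on $y_{<t}$, and therefore
$$
\int W_iW_j\exp\Bigl(-C\e\sum_{t\le n}\lambda_{t-\tau_i}\lambda_{t-\tau_j}\Bigr)\dd P\le1.
$$
By \eqref{spacing}, the sum in the exponent is at most $\Gamma_n(|i-j|L)$. We take $n_0\ge4L$, so that $n\le8LN$. Lemma~\ref{l-log} then yields, with $\theta=C\e\le\frac12$,
$$
\int W_j^2\,\dd P\le(4n)^\theta,\qquad\int W_iW_j\,\dd P\le\Bigl(\frac{32N}{|i-j|}\Bigr)^\theta\quad(i\ne j).
$$

\emph{Step 3: Averaging over the windows.} When $j$ is random, the density of $y$ is $W=N^{-1}\sum_jW_j$, and
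$$
\int W^2\,\dd P\le\frac{(4n)^\theta}N+2\cdot32^\theta\int_0^1(1-x)x^{-\theta}\dd x
=\frac{(4n)^\theta}N+\frac{2\cdot32^\theta}{(1-\theta)(2-\theta)}.
$$
For $n\ge n_0(\e,L)$ this is at most $1+C\e$. Since $\int W\dd P=1$, we obtain $\int|W-1|\,\dd P\le C\sqrt\e$.

It remains to treat $y'$. For a fixed $j$ we have $\tau_j(y')=\tau_j(y)$, and $y$ is recovered from $y'$ recursively by $y_t=\Psi^{-1}(y_t')$ for $t>\tau_j$. The density of $Z^{-1}\sqrt{(\Psi_*\nu)\nu'}$ with respect to $\nu'$ has variance at most $Z^{-2}-1$. So Steps 2 and 3 apply to $y'$ without change, and (a) follows. \qed

\subsection{Proof of Lemmas~\ref{l-control} and~\ref{l-log}}\label{s-lemmas}

\begin{proof}[Proof of Lemma~\ref{l-control}]
By compactness, there are finitely many open sets $O_i$ covering $X\times\KK$, operators $B_i$ as in (LS), and $q_0<1$, such that $\|D_uS+D_yS\,B_i\|\le q_0$ on $O_i$. Choose Lipschitz functions $\chi_i:H\times E\to[0,1]$ that vanish outside $O_i$ and sum to $1$ on $X\times\KK$. Put
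$$
\Psi(y)=y+\Phi(y),\qquad\Phi(y)=\sum_i\chi_i(w,y)B_i(w'-w).
$$
The map $\Phi$ takes values in a fixed finite-dimensional space $F\subset E_0$. Its supremum and its Lipschitz constant are at most $Cd$. For small $\delta$, the contraction principle shows that $\Psi$ is a homeomorphism whose inverse is continuous in all variables. Since $DS$ is continuous and $X\times\KK$ is compact, we have, uniformly in $(w,y)\in X\times\KK$,
$$
S(w',\Psi(y))-S(w,y)=\sum_i\chi_i(w,y)\bigl(D_uS(w,y)+D_yS(w,y)B_i\bigr)(w'-w)+o(d).
$$
This gives the second inequality with $q=(1+q_0)/2$, after decreasing $\delta$. Expanding $h\in F$ in a basis, we get $d_1(Q(\xxi;\cdot),Q(\xxi;\cdot+h))\le C\|h\|$. The last inequality now follows from Proposition~\ref{p-image} in the Appendix.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-log}]
Let $B_n=\sum_{l\le n}\lambda_l^2\le2\sum_{l\le n}a_l^p+C$. By \eqref{crit}, for a large $A$ the sequence $B_n-A\log(n+1)$ is unbounded below. So it attains its running minimum for infinitely many $n$, and for these $n$
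\begin{equation}\label{record}
B_n-B_m\le A\log\frac{n+1}{m+1},\qquad0\le m\le n.
\end{equation}
Let $\NN$ be the set of such $n$. If $a_l=O(l^{-1/p})$, then $\lambda_l^2=O(1/l)$, and \eqref{record} holds for all $n$ when $A$ is large.

The case $m=0$ of the lemma follows from \eqref{record}. For $l\le n$, monotonicity gives $\frac l2\lambda_l^2\le B_n-B_{\lfloor l/2\rfloor}\le A\log(4n/l)$. For $1\le l\le m\le n$ we have $\log(4n/l)\le(1+\log(m/l))\log(4n/m)$. Hence
$$
\lambda_m\sum_{l\le m}\lambda_l\le2A\log\frac{4n}m\cdot\frac1m\sum_{l\le m}\Bigl(\frac ml\Bigl(1+\log\frac ml\Bigr)\Bigr)^{1/2}\le C\log\frac{4n}m.
$$
Finally, $\Gamma_n(m)\le\lambda_m\sum_{l\le m}\lambda_l+B_n-B_m$.
\end{proof}

\section{Main results}

\subsection{Formulation of the theorems}

A \emph{stationary solution} is a stationary process $\{(\hat u_k,\hat\eta_k)\}_{k\in\Z}$ in $X\times\KK$ with three properties: $\hat\eta$ is distributed as $\eta$; $\hat u_k=S(\hat u_{k-1},\hat\eta_k)$ for all $k$; and the conditional law of $\{\hat\eta_k\}_{k\ge1}$ given $(\hat u_0,\hat\eeta_0)$ is $\IP_{\hat\eeta_0}$. The last property says that the solution does not anticipate the noise, as in \cite{HO07}.

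\begin{theorem}\label{t-mix}
Assume {\rm(M), (LS), (A)} and \eqref{crit}. Then there is a stationary solution, unique in law, and \eqref{mix} holds with $\mu=\DD(\hat u_0)$. For each $s$, the vector $(u_k(v),\dots,u_{k+s}(v))$ converges in law to $(\hat u_0,\dots,\hat u_s)$. The process $\{(\hat u_k,\hat\eta_k)\}$ is ergodic, weakly mixing, or mixing if and only if $\{\eta_k\}$ has the same property.
\end{theorem}

\begin{theorem}\label{t-rate}
Assume {\rm(M), (LS), (UA)}. Then the three estimates in part~{\rm(iii)} of the Main Theorem hold. They also hold for
$$
\sup_{\xxi\in\EE}\ \sup_{v,v'\in X}\bigl\|\DD_\xxi(u_k(v))-\DD_\xxi(u_k(v'))\bigr\|_L^*,
$$
where $\DD_\xxi$ denotes the law under $\IP_\xxi$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t-mix}}

\emph{Step 1: Loss of memory of the initial state.} Fix $s\ge0$ and put
$$
Y_k(v)=(u_k(v),\eta_{k+1},\dots,\eta_{k+s}),\qquad
\omega_k(\xxi)=\sup_{v,v'\in X}\bigl\|\DD_\xxi(Y_k(v))-\DD_\xxi(Y_k(v'))\bigr\|_L^*.
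$$
By the Markov property, $\omega_{k+1}(\xxi)\le\E_\xxi\omega_k(\eeta_1)$. Since the noise is stationary, $\bar\omega_k=\int\omega_k\dd\sigma$ is non-increasing. For large $n\in\NN$, Proposition~\ref{p-coupling} gives
$$
\omega_{n-s}(\xxi)\le C\sqrt\e+2\bar\pi(\xxi)+C_sq^{n/2}.
$$
Again by stationarity, $\int\bar\pi\,\dd\sigma=\int\pi_L(\e,\xxi)\sigma(\dd\xxi)$. We integrate, and let $n\to\infty$, then $L\to\infty$, then $\e\to0$. Using (A), we obtain $\bar\omega_k\to0$.

\smallskip
\emph{Step 2: Convergence and the stationary solution.} Let $|f|\le1$, $\operatorname{Lip}f\le1$, and $g_k(v,\xxi)=\E_\xxi f(Y_k(v))$. For $v,v'\in X$ and $m\ge0$,
$$
\E f(Y_{k+m}(v'))=\E g_k(u_m(v'),\eeta_m),\qquad\E f(Y_k(v))=\E g_k(v,\eeta_m).
$$
These numbers differ by at most $\bar\omega_k$. So the laws of $Y_k(v)$ converge to a measure $\mu_s$ independent of $v$, and
\begin{equation}\label{tomu}
\|\DD(Y_k(v))-\mu_s\|_L^*\le\bar\omega_k.
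\end{equation}
The same comparison shows that $\hat Y_k=(\hat u_k,\hat\eta_{k+1},\dots,\hat\eta_{k+s})$ has the law $\mu_s$ for any stationary solution. This proves uniqueness.

For existence, let $u^m$ be the trajectory that equals $v$ up to time $-m$ and is driven by $\eta$ afterwards. By \eqref{tomu}, applied for all $s$, the laws of $(u^m,\eta)$ on $(X\times\KK)^\Z$ converge weakly. The limit is shift invariant and is carried by solutions of the equation. For $f\in C(X)$ and bounded Borel $G$,
$$
\E\bigl[f(u_0^m)G(\eta)\bigr]=\E\bigl[f(u_0^m)\,\E(G(\eta)\,|\,\eeta_0)\bigr].
$$
Both sides pass to the limit, because the law of $\eta$ does not depend on $m$ and continuous functions are dense in $L^1$ of that law. The limiting identity is the non-anticipation property. The convergence statements follow from \eqref{tomu}.

\smallskip
\emph{Step 3: Ergodic properties.} Each of the three properties passes to the factor $\hat\eta$. For the converse, it suffices to consider correlations of Lipschitz functions of $\hat Y_0$, with arbitrary $s$, since their shifts are dense in $L^2$. Let $f_1$ and $f$ be such functions, normalised as in Step~2. For $n\ge s$,
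\begin{align*}
\E\bigl[f_1(\hat Y_0)f(\hat Y_{n+k})\bigr]&=\E\bigl[f_1(\hat Y_0)g_k(\hat u_n,\hat\eeta_n)\bigr]\\
&=\E\bigl[\E(f_1(\hat Y_0)\,|\,\hat\eta)\,g_k(v,\hat\eeta_n)\bigr]+O(\bar\omega_k).
\end{align*}
The last expectation is a correlation of two bounded functions of the noise, at distance $n$. If the noise is mixing, it tends to
$$
\E f_1(\hat Y_0)\,\E g_k(v,\eeta_0)=\E f_1(\hat Y_0)\,\E f(\hat Y_0)+O(\bar\omega_k)
$$
as $n\to\infty$. It remains to let $k\to\infty$. For ergodicity and weak mixing, replace the limit in $n$ by the Ces\`aro and the absolute Ces\`aro limit. \qed

\subsection{Proof of Theorem~\ref{t-rate}}

By \eqref{tomu} with $s=0$, it suffices to prove the second assertion. Fix $f:X\to\R$ with $|f|\le1$ and $\operatorname{Lip}f\le1$, and fix $v_*\in X$. Put
$$
g_k(v,\xxi)=\E_\xxi f(u_k(v)),\qquad r_k(v,\xxi)=g_k(v,\xxi)-g_k(v_*,\xxi).
$$
Let $\Delta_k$ and $\Lambda_k$ be the suprema over $\xxi\in\EE$ of the oscillation and of the Lipschitz constant of $g_k(\cdot,\xxi)$. Then $|r_k|\le\Delta_k\le2$. Also $\Lambda_k\le K^k$, where $K\ge1$ is a Lipschitz constant of $S$ on $X\times\KK$. We have to bound $\Delta_k$ uniformly in $f$. The point of passing to $r_k$ is that it depends only weakly on the past, although $g_k$ need not.

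\smallskip
\emph{Step 1: Dependence of $r_k$ on the past.} Let $\zzeta,\zzeta'\in\EE$ differ in finitely many coordinates, and put $\delta_t=\sum_{l\ge0}a_{t+l}\|\zeta_{-l}-\zeta'_{-l}\|$. We claim that, for any partition of $\{1,\dots,k\}$ into intervals $I$ and any $w\in X$,
\begin{equation}\label{past}
|r_k(w,\zzeta)-r_k(w,\zzeta')|\le2\sum_I\Bigl(\sum_{t\in I}\delta_t^p\Bigr)^{1/p}\Delta_{k-\max I}.
\end{equation}
We couple $\IP_\zzeta$ and $\IP_{\zzeta'}$ maximally on each interval in turn, and independently after the first interval containing a disagreement. As long as the two sequences agree, (M) bounds the $d_p$-distance between their conditional laws at time $t$ by $\delta_t$.

It follows that the conditional laws of the two blocks indexed by $I$ satisfy $d_p^p\le\sum_{t\in I}\delta_t^p$. Indeed, $1-\frac12d_p^p(\nu,\nu')$ is the mass of $\nu\wedge\nu'$ for $p=1$ and of $\sqrt{\nu\nu'}$ for $p=2$. Integrating one coordinate at a time bounds this mass for the blocks from below by $\prod_{t\in I}(1-\frac12\delta_t^p)_+$. So the first disagreement occurs in $I$ with probability at most $(\sum_{t\in I}\delta_t^p)^{1/p}$.

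Now $r_k(w,\zzeta)=\E_\zzeta F$ with $F=f(u_k(w))-f(u_k(v_*))$, and similarly for $\zzeta'$. For either sequence, the conditional expectation of $F$ at time $t$ is at most $\Delta_{k-t}$ in absolute value. If the sequences never disagree, the two values of $F$ coincide. This proves \eqref{past}.

We shall use the partition into single points and the dyadic partition
\begin{equation}\label{dyadic}
I_j=\{1\le t\le k:\ 2^j\le k+1-t<2^{j+1}\},\qquad1\le2^j\le k.
\end{equation}
For the latter, $|I_j|\le2^j$ and $k-\max I_j=2^j-1$.

\smallskip
\emph{Step 2: Two recursive inequalities.} Given $\e>0$, choose $L=L(\e)$ with $\sup_\xxi\pi_L(\e,\xxi)\le\e$. Under $\IP_\xxi$, the process
$$
g_{k+L-t}(u_t(v),\eeta_t)-g_{k+L-t}(u_t(v'),\eeta_t),\qquad0\le t\le L,
$$
is a martingale. Stopping it when the trajectories are first $\e$-close, we get
\begin{equation}\label{rec1}
\Delta_{k+L}\le\e\Delta_k+\e\max_{k\le j\le k+L}\Lambda_j.
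\end{equation}

Let $D_k$ be the least constant with $|r_k(w,(\xxi,y))-r_k(w,(\xxi,y'))|\le D_k\|y-y'\|$ for all $w\in X$ and $(\xxi,y),(\xxi,y')\in\EE$. We claim that
\begin{equation}\label{rec2}
\Lambda_{k+1}\le q\Lambda_k+C(\Delta_k+D_k).
\end{equation}
Put $d=\|v-v'\|$. If $d>\delta$, then $|g_{k+1}(v,\xxi)-g_{k+1}(v',\xxi)|\le\Delta_k\le\delta^{-1}\Delta_kd$. If $d\le\delta$, Lemma~\ref{l-control} and a maximal coupling give $y,y'$, both of law $Q(\xxi;\cdot)$, such that $y'=\Psi_{v,v'}(y)$ outside an event of probability $Cd$. Since $y$ and $y'$ have the same law,
$$
g_{k+1}(v,\xxi)-g_{k+1}(v',\xxi)=\E\bigl[r_k(S(v,y),(\xxi,y))-r_k(S(v',y'),(\xxi,y'))\bigr].
$$
The integrand is at most $2\Delta_k$ on the exceptional event and at most $q\Lambda_kd+CD_kd$ outside it. This proves \eqref{rec2}.

\smallskip
\emph{Step 3: The exponential case and the case $\alpha>1/p$.} In the first case let $\rho_k=e^{-\gamma k}$, where $0<\gamma\le\frac12\min(\beta,\log(1/q))$; the constants below do not depend on $\gamma$. In the second case let $\rho_k=(1+k)^{-\alpha}$. Put $M_k=\max_{j\le k}\Delta_j/\rho_j$. We claim that $D_k\le CM_k\rho_k$.

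To estimate $D_k$ we use \eqref{past} with $\delta_t=a_t\|y-y'\|$. In the exponential case the claim follows from the partition into points. In the algebraic case we use \eqref{dyadic}. If $2^{j+2}\le k$, then $I_j\subset[k/2,k]$, and $I_j$ contributes at most $CM_kk^{-\alpha}2^{j(1/p-\alpha)}$. This is summable in $j$. There are at most two other values of $j$, and each contributes at most $CM_k(\sum_la_l^p)^{1/p}k^{-\alpha}$. The claim is proved.

Iterating \eqref{rec2} gives $\Lambda_k\le C(1+M_k)\rho_k$. Then \eqref{rec1} gives
$$
\Delta_{k+L}\le C_1\e(1+M_{k+L})\rho_k,
$$
with $C_1$ independent of $\e$. Take $\e=1/(4C_1)$, which fixes $L$. In the exponential case we now also require $\gamma L\le\log2$. In both cases $\rho_k\le2\rho_{k+L}$ for all large $k$. Hence $\Delta_k/\rho_k\le\frac12(1+M_k)$ for $k\ge k_0$, where $k_0$ does not depend on $f$. It follows that $M_k\le\max(1,2/\rho_{k_0})$ for all $k$.

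\smallskip
\emph{Step 4: The case $a_l=O(l^{-1/p})$.} Let $0<\varkappa<1/p$ and $\rho_k=(1+k)^{-\varkappa}$, and define $M_k$ as above. Fix an integer $A\ge2$ with $Kq^{(A-1)/2}\le\frac12$. For large $k$ put $m=\lfloor k/A\rfloor$ and $n=k-m$. Then
$$
g_k(v,\xxi)-g_k(v',\xxi)=\E_\xxi r_m(u_n(v),\eeta_n)-\E_\xxi r_m(u_n(v'),\eeta_n).
$$
Apply Proposition~\ref{p-coupling}, with $L=L(\e)$ as in Step~2; here $\NN=\N$. Replacing the noise by $y$ and $y'$ in the two terms, and discarding the exceptional event, costs at most $C\sqrt\e\,\Delta_m$.

Outside that event, the difference between the two states contributes at most $\Lambda_mq^{n/2}\le2^{-m}$. For the pasts $(\xxi,y)$ and $(\xxi,y')$, inequality \eqref{close} and the bound $n-\tau\ge n/2\ge k/4$ give
$$
\delta_t\le C\e\sum_{i=1}^{n-\tau}a_{t+n-\tau-i}\,q^i\le C\e k^{-1/p}.
$$
By \eqref{past} and \eqref{dyadic}, with $m$ in place of $k$, the difference between the pasts contributes at most
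$$
C\e k^{-1/p}M_m\sum_{2^j\le m}2^{j(1/p-\varkappa)}\le C_\varkappa\e M_m\rho_k.
$$
Since $\rho_m\le C\rho_k$, we obtain $\Delta_k\le C_\varkappa\sqrt\e\,M_k\rho_k+2^{-m}$. For small $\e$ and $k\ge k_0$ this gives $\Delta_k/\rho_k\le\frac12(1+M_k)$, and we conclude as in Step~3. \qed

\subsection{Proof of parts (i) and (iii) of the Main Theorem}

We first derive (LS) from (R) and (S2). At a given point of $X\times\KK$, choose a finite-dimensional space $G\subset H$ whose orthogonal projection satisfies $\|(I-\mathsf P_G)D_uS\|<1$. The set $D_yS(E_0)$ is dense, so there is a linear map $R:G\to E_0$ with $D_yS\,R$ as close as we wish to the identity on $G$. Then $B=-R\,\mathsf P_GD_uS$ satisfies (LS).

Next, fix $\e>0$. By (S1), continuity and compactness, there are $n$ and $\delta$ such that any $n$ consecutive noise values of norm less than $\delta$ send $X$ into the ball of radius $\e/2$ about zero. So $\pi_L(\e,\xxi)$ is at most the $\IP_\xxi$-probability that no such run occurs by time $L$. Thus (Z) implies (A). By the Markov property, (UZ) implies (UA). Theorems~\ref{t-mix} and~\ref{t-rate} now give (i) and (iii). \qed

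\begin{remark}\label{r-KS}
Theorem~\ref{t-rate} contains the general form of the main theorem of \cite{KS25}, whose hypotheses are called (SF), (GD), (ALC), (DLP$'$) and (SRZ). One takes $\EE=\operatorname{supp}\sigma$. This set has the required invariance, since by continuity of $Q$ the invariance holds on a closed subset of full measure. Then (SF) implies (M) with $p=1$ and exponential $a_l$, and (DLP$'$) implies (R). The argument above derives (LS) from (R) and (ALC), and (UA) from (GD) and (SRZ).
\end{remark}

\section{Stationary processes for which mixing fails}

We prove part (ii) of the Main Theorem. Assume that
\begin{equation}\label{super}
\frac1{\log n}\sum_{l\le n}a_l^p\to\infty.
\end{equation}
In particular, all $a_l$ are positive. It suffices to obtain (M) with $Ca_l$ in place of $a_l$, since the norm of $E$ can be rescaled. We may therefore assume that $a_1\le\frac12$.

The example is a system on a circle. The noise follows the positions of two points. It sometimes brings them very close, but it always separates them again and sends each back to its own region.

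\subsection{The mapping}

Let $\delta=1/100$ and $\mathbb T=\R/\Z$. Choose smooth functions $\psi,\phi:\mathbb T\to\R$ such that
\begin{gather*}
\psi(\theta)=\theta/4\ \text{ for }|\theta|\le\tfrac14,\qquad|\psi(\theta)|\le|\theta|/4\ \text{ for }|\theta|\le\tfrac12,\qquad|\psi'|\le1,\\
\phi(\theta)=0\ \text{ for }|\theta|\le2\delta,\qquad\phi(\theta)=\tfrac18\ \text{ for }|\theta-\tfrac18|\le2\delta.
\end{gather*}
Points of $E=\R^4$ are written $y=(x,b,c,r)$. Let $\KK$ be the set where $|b|,|r|\le\delta$, $|c|\le1$, and $|x-j|\le\delta$ for some $j\in\{0,1,2,3\}$. We call $j$ the \emph{type} of $y$. The four types act on $\mathbb T$ by
$$
F_0=\psi(\theta)+b,\qquad F_1=\theta+b,\qquad F_2=4\theta+b,\qquad F_3=\phi(\theta-c)+b.
$$
We call them contraction, rotation, expansion and reset.

Let $H=\mathbb C$, let $X=\{u:1-\delta\le|u+1|\le1+\delta\}$, and let $\theta(u)=\arg(u+1)/2\pi$. Put
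$$
S(u,y)=\chi(u)\sum_{j=0}^3\chi_j(x)\Bigl[(1+r)e^{2\pi iF_j(\theta(u),y)}-1\Bigr].
$$
Here $\chi$ and $\chi_j$ are smooth functions with values in $[0,1]$. The function $\chi$ equals $1$ near $X$ and has compact support not containing $-1$. The $\chi_j$ equal $1$ near $[j-\delta,j+\delta]$ and have disjoint supports.

Clearly $S(X\times\KK)\subset X$. The derivatives in $b$ and $r$ span $H$ near $X\times\KK$, so (S2) holds. With $|\theta(u)|\le\frac12$ we have $|u|\ge2|\theta(u)|$. Hence $|S(u,0)|\le\frac\pi4|u|$ for all $u\in H$, and (S1) holds.

\subsection{The noise}

For $\xxi\in\EE:=\KK^{\Z_-}$, let $\mathsf w(\xxi)$ be the word formed by the types after the last reset. Let $A$ be its length, so that this reset is $\xi_{-A}$. A word is \emph{admissible} if it is empty, or equals $0^n$ with $n\ge1$, or consists of $0^n1$ with $n\ge1$ followed by a word in $\{1,2\}$ containing $e\le n$ letters~$2$. In the first case we put $n=e=0$, and in the second $e=0$. The next type is chosen as follows, with numbers $0<\kappa_n\le a_{n+1}^p$ to be fixed below.
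\begin{itemize}
\item After the empty word, it is $0$ with probability $\kappa_0$, and $3$ otherwise.
\item After $0^n$ with $n\ge1$, it is $0$ with probability $\kappa_n$, and $1$ otherwise.
\item After any other admissible word, a \emph{success} occurs with probability $(4^{-n}a_{A+1})^p$. The type is then $2$ if $e<n$, and $3$ if $e=n$. Without a success it is $1$.
\item If the word is not admissible, or if there is no reset in $\xxi$, it is $1$.
\end{itemize}
For an admissible word, let $z(\xxi)\in\mathbb T$ be the image of the $b$-coordinate of $\xi_{-A}$ under the circle maps given by $\xi_{-A+1},\dots,\xi_0$. It depends only on the types and the $b$-coordinates.

Fix a probability density $\beta$ on $\R$, positive exactly on $(-\delta,\delta)$, such that $\sqrt\beta$ is Lipschitz. Given the type $j$, the variables $x-j$, $b$, $c$, $r$ are independent. They all have the density $\beta$, except that for a reset $c$ has the density
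$$
\beta_z(c)=\mathbf 1_{[-1,1]}(c)\cos^2(\pi c/2)\sum_{m\in\Z}\beta(c-z-m),\qquad z=z(\xxi).
$$
This function has integral $1$, and $\beta_z(c)^{1/p}$ is Lipschitz in $(c,z)$. At a reset, $c$ lies within $\delta$ of $z$ modulo $1$. We have now defined $Q(\xxi;\dd y)=\varrho(\xxi,y)\dd y$. The density is Lipschitz in $y$, uniformly in $\xxi$, so (R) holds.

\subsection{Verification of the hypotheses and failure of mixing}

\emph{Step 1: Hypothesis {\rm(M)}.} We show that, for all $\xxi,\xxi'\in\EE$,
\begin{equation}\label{exM}
\sup_y\bigl|\varrho(\xxi,y)^{1/p}-\varrho(\xxi',y)^{1/p}\bigr|\le C\sum_{l\ge1}a_l\|\xi_{1-l}-\xi'_{1-l}\|.
\end{equation}
Let $l_0\le\infty$ be the least $l$ for which $\xi_{1-l}$ and $\xi'_{1-l}$ have different types.

Suppose first that $\xi_{1-l}$ is a reset for some $l<l_0$. Then the two words coincide, and the densities differ only through $z$. The maps $F_0$ and $F_1$ are $1$-Lipschitz in $\theta$, and $F_2$ is used at most $n$ times. Hence
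$$
\operatorname{dist}\bigl(z(\xxi),z(\xxi')\bigr)\le4^n\sum_{l\le A+1}\|\xi_{1-l}-\xi'_{1-l}\|.
$$
A reset has probability at most $C(4^{-n}a_{A+1})^p$, so \eqref{exM} follows from the monotonicity of $a_l$.

Suppose there is no such reset. If $l_0=\infty$, the densities coincide. Otherwise each of the two words is undefined or has length at least $l_0-1$. For both pasts, a type other than $1$ then has probability at most $Ca_{l_0}^p$. So the left-hand side of \eqref{exM} is at most $Ca_{l_0}$, while $\|\xi_{1-l_0}-\xi'_{1-l_0}\|\ge\frac12$. This proves \eqref{exM}.

\smallskip
\emph{Step 2: The stationary process.} The admissible words form a countable Markov chain. Let $T$ be the return time to the empty word. If a cycle contains no contraction, then $T=1$. If it contains $n\ge1$ contractions, it ends at the $(n+1)$-th success in a sequence of independent trials with probabilities $(4^{-n}a_l)^p$, $l\ge n+2$. Chebyshev's inequality for $2^{-J}$, where $J$ is the number of successes with $l\le t$, gives
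$$
\IP\{T>t\mid n\}\le2^n\exp\Bigl(-\tfrac12\,4^{-np}\sum_{l=n+2}^ta_l^p\Bigr).
$$
By \eqref{super}, this is summable in $t$. So $T_n=\E(T\mid n)$ is finite, and it does not depend on the numbers $\kappa_j$. A cycle contains $n\ge1$ contractions with probability at most $\kappa_{n-1}$. We choose these numbers so small that $\sum_{n\ge1}\kappa_{n-1}T_n\le1/200$. Then $\E T\le1.005$.

The chain is irreducible, aperiodic and positive recurrent. Its stationary version is therefore mixing, and it is at the empty word with probability $1/\E T\ge0.995$. We generate the continuous coordinates from this chain and an independent i.i.d.\ sequence, first $x,b,r$ and then $c$. The result is a stationary process $\{\eta_k\}$ with conditional law $Q$. It is a factor of a product of two mixing processes, so it is mixing. Runs of contractions of any length have positive probability, and $\beta$ is positive near zero. By ergodicity, (Z) holds.

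\smallskip
\emph{Step 3: Two trajectories.} Let $\theta_k$ and $\theta_k'$ be the angles of the trajectories issued from $v=0$ and $v'=e^{2\pi i/8}-1$. Suppose that $\eta_0$ and $\eta_1$ are resets. Then $c_1$ lies within $2\delta$ of $0$ modulo $1$, so $\theta_1=b_1$ and $\theta_1'=b_1+\frac18$. We claim that, for all $k\ge1$,
\begin{equation}\label{track}
\theta_k=z(\eeta_k),\qquad\theta_k'=z(\eeta_k)+\tfrac18\,4^{e-n},
\end{equation}
where $n$ and $e$ refer to the word $\mathsf w(\eeta_k)$. Rotations and expansions clearly preserve \eqref{track}. A contraction can only follow a reset or a contraction. At such a time $|z|\le2\delta$, so both points lie where $\psi$ is linear. A reset occurs only when $e=n$, and its parameter $c$ is within $\delta$ of $z$. It therefore sends the two points to $b$ and $b+\frac18$. This proves \eqref{track}.

With probability at least $0.985$, the values $\eta_0$, $\eta_1$ and $\eta_k$ are all resets. In that case $|\theta_k|\le\delta$ and $|\theta_k'-\frac18|\le\delta$. So, for every $k\ge1$, the laws of $u_k(v)$ and $u_k(v')$ give mass at least $0.985$ to two fixed disjoint compact sets. Hence \eqref{mix} fails, and the Main Theorem is proved. \qed

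\section{Application to randomly forced PDE}\label{s-appl}

Let $E$ be a Hilbert space with an orthonormal basis $\{f_j\}$. Let $\nu$ be the law of $\sum_j\zeta_jf_j$, where the $\zeta_j$ are independent, have densities of bounded variation whose supports contain $0$, and satisfy $|\zeta_j|\le r_j$ with $\sum r_j^2<\infty$. Put $\KK=\operatorname{supp}\nu$ and $\EE=\KK^{\Z_-}$. Let $V:\EE\times E\to\R$ be a bounded continuous function such that
$$
|V(\xxi,y)-V(\xxi',y')|\le C\|y-y'\|+C\sum_{l\ge1}l^{-\alpha}\|\xi_{1-l}-\xi'_{1-l}\|,\qquad\alpha\ge\tfrac12,
$$
and define
$$
Q(\xxi;\dd y)=\frac{e^{V(\xxi,y)}\nu(\dd y)}{\int e^{V(\xxi,z)}\nu(\dd z)}.
$$
This is a long-memory version of the continuous-time noises constructed in \cite{KS25}. A stationary process with this conditional law exists by the Bogolyubov--Krylov argument, and we do not need it to be unique.

Since $V$ is bounded, (M) holds with $p=2$ and $a_l=Cl^{-\alpha}$. Each $f_j$ belongs to $E_0$, because the law of $\zeta_j$ has a density of bounded variation and $\dd Q/\dd\nu$ is bounded and Lipschitz in $y$. This gives (R). Finally, $Q\ge c\nu$ with $c>0$ and $0\in\operatorname{supp}\nu$, which gives (UZ).

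Now let $S$ be the time-one map of the 2d Navier--Stokes system in a smooth bounded domain with the no-slip condition. Here $H$ is the usual space of square-integrable solenoidal fields, and $E=L^2(0,1;H)$. It is checked in the section of \cite{KS25} on this system that $S$ has a compact invariant absorbing set $X$ and satisfies (GD) and (ALC). By Remark~\ref{r-KS} and Theorem~\ref{t-rate}, every stationary force with the above conditional law gives \eqref{mix}. The rate is $k^{-\alpha}$ for $\alpha>\frac12$, and $k^{-\varkappa}$ with any $\varkappa<\frac12$ for $\alpha=\frac12$.

\section{Appendix: images of measures under maps close to the identity}

The following estimate is a version of results in \cite{Shi15,KNS20,KS25}, where the conditional densities are at least Lipschitz.

\begin{proposition}\label{p-image}
Let $F\subset E$ be a finite-dimensional subspace, and let $\nu$ be a probability measure on $E$ with $d_1(\nu,\nu(\cdot+h))\le K\|h\|$ for $h\in F$. Let $\Phi:E\to F$ satisfy $\sup\|\Phi\|\le\kappa$ and $\operatorname{Lip}\Phi\le\kappa$, where $0<\kappa\le\frac12$. Then $\Psi=\mathrm{Id}+\Phi$ satisfies $d_1(\Psi_*\nu,\nu)\le C\kappa$, with $C$ depending only on $F$ and $K$.
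\end{proposition}

\begin{proof}
Let $\tilde\nu$ be the convolution of $\nu$ with a smooth probability density on $F$ supported in the ball of radius $\kappa$. Then $d_1(\Psi_*\nu,\Psi_*\tilde\nu)=d_1(\nu,\tilde\nu)\le K\kappa$. So it suffices to prove the estimate for $\tilde\nu$.

Choose a closed complement $F^\dagger$ of $F$, and write points of $E$ as $z+x$ with $z\in F^\dagger$ and $x\in F$. Then $\tilde\nu=\nu^\dagger(\dd z)\varrho(z,x)\dd x$, where $\varrho$ is smooth in $x$. The measure $\tilde\nu$ satisfies the same translation bound as $\nu$. By Fatou's lemma,
$$
\iint\|\nabla_x\varrho\|\,\dd x\,\nu^\dagger(\dd z)\le C.
$$
For fixed $z$ and $0\le t\le1$, the map $\psi_t(x)=x+t\Phi(z+x)$ is a bi-Lipschitz homeomorphism of $F$. Its Jacobian $J_t$ satisfies $J_t\ge2^{-\dim F}$ and $|J_t-1|\le C\kappa$ almost everywhere. The measure $(\Psi^{-1})_*\tilde\nu$ has the density $\varrho(z,\psi_1(x))J_1(x)$, and
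$$
\bigl|\varrho(z,\psi_1(x))J_1(x)-\varrho(z,x)\bigr|\le C\kappa\,\varrho(z,\psi_1(x))+\kappa\int_0^1\|\nabla_x\varrho(z,\psi_t(x))\|\,\dd t.
$$
Integrating and changing variables, we obtain $d_1(\Psi_*\tilde\nu,\tilde\nu)=d_1(\tilde\nu,(\Psi^{-1})_*\tilde\nu)\le C\kappa$.
\end{proof}

\begin{thebibliography}{BCJO23}
\bibitem[Ber87]{Ber87} H.~Berbee, \emph{Chains with infinite connections: uniqueness and Markov representation}, Probab. Theory Related Fields \textbf{76} (1987), 243--253.
\bibitem[BCJ\"O23]{BCJO} N.~Berger, D.~Conache, A.~Johansson, and A.~\"Oberg, \emph{Doeblin measures: uniqueness and mixing properties}, arXiv:2303.13891.
\bibitem[BHS18]{BHS18} N.~Berger, C.~Hoffman, and V.~Sidoravicius, \emph{Non-uniqueness for specifications in $\ell^{2+\epsilon}$}, Ergodic Theory Dynam. Systems \textbf{38} (2018).
\bibitem[GK26]{GK26} P.~Gao and S.~Kuksin, \emph{Long-time behaviour of dynamical systems driven by bounded mixing noises}, arXiv:2607.05981.
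\bibitem[Hai09]{Hai09} M.~Hairer, \emph{Ergodic properties of a class of non-Markovian processes}, London Math. Soc. Lecture Note Ser. \textbf{353} (2009), 65--98.
\bibitem[HMS11]{HMS11} M.~Hairer, J.~Mattingly, and M.~Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields \textbf{149} (2011), 223--259.
\bibitem[HO07]{HO07} M.~Hairer and A.~Ohashi, \emph{Ergodic theory for SDEs with extrinsic memory}, Ann. Probab. \textbf{35} (2007), 1950--1977.
\bibitem[J\"O03]{JO03} A.~Johansson and A.~\"Oberg, \emph{Square summability of variations of $g$-functions and uniqueness of $g$-measures}, Math. Res. Lett. \textbf{10} (2003), 587--601.
\bibitem[J\"OP12]{JOP12} A.~Johansson, A.~\"Oberg, and M.~Pollicott, \emph{Unique Bernoulli $g$-measures}, J. Eur. Math. Soc. \textbf{14} (2012), 1599--1615.
\bibitem[Kah85]{Kah85} J.-P.~Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec \textbf{9} (1985), 105--150.
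\bibitem[Kuk26]{Kuk26} S.~Kuksin, \emph{Long-time behaviour of solutions for equations with randomness}, arXiv:2611.14396.
\bibitem[KNS20]{KNS20} S.~Kuksin, V.~Nersesyan, and A.~Shirikyan, \emph{Exponential mixing for a class of dissipative PDEs with bounded degenerate noise}, Geom. Funct. Anal. \textbf{30} (2020), 126--187.
\bibitem[KS12]{KS12} S.~Kuksin and A.~Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.
\bibitem[KS25]{KS25} S.~Kuksin and A.~Shirikyan, \emph{Mixing for dynamical systems driven by stationary noises}, Geom. Funct. Anal. \textbf{35} (2025), 1346--1399; arXiv:2502.11699.
\bibitem[KS26a]{KS26} S.~Kuksin and A.~Shirikyan, \emph{Markovian reduction and exponential mixing in total variation for random dynamical systems}, J. Dynam. Differential Equations \textbf{38} (2026), 437--454.
\bibitem[KS26b]{KS27} S.~Kuksin and A.~Shirikyan, \emph{Asymptotics of trajectories for dynamical systems with finitely many equilibria and algebraically mixing noises}, preprint (2026), cited after \cite{Kuk26}.
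\bibitem[KuS18]{KuS18} A.~Kulik and M.~Scheutzow, \emph{Generalized couplings and convergence of transition probabilities}, Probab. Theory Related Fields \textbf{171} (2018), 333--376.
\bibitem[Shi15]{Shi15} A.~Shirikyan, \emph{Control and mixing for 2D Navier--Stokes equations with space-time localised noise}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 253--280.
\bibitem[Var17]{Var} M.~Varvenne, \emph{Rate of convergence to equilibrium for discrete-time stochastic dynamics with memory}, arXiv:1709.06413.
\end{thebibliography}

\end{document}
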